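\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zd}{{\ZZ^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\EY}{\EE^{\bb Y}}
\newcommand{\Inv}{\hat{\mathbb{I}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\title{A short proof of the extremal limit theorem for\\
regularly varying stochastic volatility fields}
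\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a stationary field on $\Zd$ that can be approximated by mixing, regularly varying fields, and let $Y$ be an independent stationary field with lighter tails, not necessarily ergodic. Stehr and R{\o}nn-Nielsen proved that, given $Y$, the normalized maximum of $Y_vZ_v$ over general index sets has a Fr\'echet limit determined by an explicit extremal functional of $Y$.

We give a short, self-contained proof of this theorem. The extreme value argument is carried out for deterministic weights, and the ergodic theorem is used only afterwards, to check that almost every realization of $Y$ is an admissible field of weights. The proof also shows that the truncation in the formula for the extremal functional can always be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

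This paper concerns the maximum of the stochastic volatility field
\[
  X_v=Y_vZ_v,\qquad v\in\Zd,
\]
over a large finite set $D_n\subseteq\Zd$. The two factors are independent stationary fields. The tail of $Z_0$ is regularly varying with index $\alpha>0$, and $Y_0$ has a finite moment of some order above $\alpha$.

For $d=1$, Davis and Mikosch \cite{DM} treated i.i.d.\ heavy-tailed noise, in which case the extremes do not cluster. Mikosch and Rezapour \cite{MR} let the heavy-tailed factor be dependent and the lighter factor be i.i.d., and described the resulting clusters using the theory of Davis and Hsing \cite{DH}. For a single stationary field, maxima over boxes are studied in \cite{BP,JS,Soja,WS} and maxima over more general sets in \cite{PW}.

Stehr and R{\o}nn-Nielsen \cite{SR} removed all restrictions on the dependence within $(Y_v)$. Of $(Z_v)$ they require that it be approximated by regularly varying fields $(Z_v^t)$, $t\in\NN$, which satisfy mixing and anti-clustering conditions. Their main result \cite[Theorem~3.1]{SR} says that, if $\abs{D_n}\PP(Z_0>a_n)\to1$, then
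\begin{equation}\label{eq:intro}
  \lim_{n\to\infty}\PP\bigl(\max_{v\in D_n}Y_vZ_v\le a_nx\bigm|(Y_v)=y\bigr)
  =\exp\bigl(-x^{-\alpha}\eta(y)\bigr),\qquad x>0,
\end{equation}
for almost every realization $y$. The \emph{extremal functional} $\eta$ is given explicitly through the spectral fields of the $(Z_v^t)$.

The proof in \cite{SR} is the only one we know of. It rests on thirteen lemmas, some of which also serve other results of that paper. Its block estimates are developed for unbounded realizations of $(Y_v)$, so the error terms are repeatedly split according to the size of $y_v$ and controlled with the ergodic theorem. Here we prove the same theorem with three short lemmas on deterministic weights and one on ergodic averages. The savings are as follows.

First, a single union bound replaces $Z$ by $Z^t$ and deletes the weights with $\abs{y_v}>K$, before any block is formed. After that, every exceedance event is contained in an event that does not depend on $y$. The block estimates are then uniform in $y$ and need no ergodic theory, and \cite[Lemmas~C.1--C.4]{SR} give way to the three inequalities \eqref{eq:b1}--\eqref{eq:b3}.

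Secondly, we pass directly from the last exceedance in a block to a neighborhood of fixed size. This avoids the intermediate formula with growing neighborhoods and the estimate for simultaneous exceedances in adjacent blocks \cite[Lemmas~5.4 and~C.5]{SR}.

Thirdly, compactness makes the convergence of the local probabilities uniform in the weights. The exponent is therefore the spatial average of one fixed bounded function of $y$, and the discretization of the weights in \cite[Lemma~B.2]{SR} is not needed. For bounded functions, the ergodic theorem on $D_n$ follows in a few lines from the one on boxes.

The individual tools are not new. Conditioning on $Y$, truncating it, and comparing $Z$ with $Z^t$ site by site are taken from \cite{SR}. Factorization over separated blocks is classical; see \cite{Lead,LR}, and \cite{Hus,PF} for non-stationary versions. The decomposition by the last exceedance goes back to O'Brien \cite{OB}. It appears with a fixed window in \cite{CHM} and with invariant orders on $\Zd$ in \cite{Soja}, and its use together with anti-clustering is familiar from the stationary theory \cite{BP,BS,WS}. Our contribution is the arrangement that keeps these steps uniform in the weights. Beyond basic probability, we quote only Potter's bound and the pointwise ergodic theorem for boxes. We do not revisit the alternative representations of $\eta$ in \cite[Corollary~3.2]{SR} or the cluster counting processes in \cite[Section~4]{SR}.

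Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:results} contains the assumptions and results, and Section~\ref{sec:proofs} the proofs. An example in Section~\ref{sec:example} explains how the mixing condition of \cite{SR} has to be read. The lemma on ergodic averages is in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\abs{A}$ for the cardinality of a finite set, $\norm{\cdot}$ for the maximum norm, and $a_+^\alpha=(\max\{a,0\})^\alpha$. For a vector $\bb r=(r_1,\dots,r_d)$, put $\bb r^*=r_1\cdots r_d$. The scaling $\bb rA$ and the relations $\bb r_n\to\infty$ and $\bb r_n=o(\bb t_n)$ are meant coordinatewise. Fields are multiplied site by site, and $M_R(A)=\max_{v\in A}R_v$, with $M_R(\emptyset)=-\infty$.

Let $S=\R^{\Zd}$ and $S_K=[-K,K]^{\Zd}$ for $K\in\NN$. The truncation, the shifts and the spatial averages of $y\in S$ are
\[
  y^K=\bigl(y_v1_{\{\abs{y_v}\le K\}}\bigr)_{v},\qquad
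  T_vy=(y_{v+w})_{w},\qquad
  \av{f}_A(y)=\frac1{\abs A}\sum_{v\in A}f(T_vy),
\]
where $f:S\to\R$. We denote by $\EY[\,\cdot\mid\Inv]$ the conditional expectation on $S$, under the law of $(Y_v)$, given the $\sigma$-algebra $\Inv$ of shift-invariant sets.

Let $B^{(m)}=[-m,m]^d\cap\Zd$. A field $(R_v)$ is \emph{regularly varying} with index $\alpha$ if, for each $m\in\NN$, the vector $\bb R=(R_v)_{v\in B^{(m)}}$ satisfies
\begin{equation}\label{eq:rv}
  \PP\bigl(\bb R/u\in\cdot\bigm|\norm{\bb R}>u\bigr)\to\PP(\rho\,\Theta\in\cdot)
  \qquad\text{weakly as }u\to\infty.
\end{equation}
Here $\PP(\rho>s)=s^{-\alpha}$ for $s\ge1$, and the \emph{spectral field} $\Theta=(\Theta_v)_{v\in B^{(m)}}$ has norm one and is independent of $\rho$. This restates the polar definition in \cite{SR}. In particular, $u\mapsto\PP(\norm{\bb R}>u)$ is regularly varying with index $-\alpha$.

\begin{definition}[Mixing coefficients]\label{def:mixing}
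Let $\bb h\in(0,\infty)^d$. Two sets $A,B\subseteq\Zd$ are \emph{$\bb h$-separated} if there is a coordinate $\ell$ such that $b_\ell-a_\ell>h_\ell$ for all $a\in A$ and $b\in B$. The \emph{mixing coefficient} of $(R_v)$ at $\bb h$ is the supremum of $\abs{\PP(E\cap F)-\PP(E)\PP(F)}$ over all such $A,B$ and all $E\in\sigma(R_v:v\in A)$, $F\in\sigma(R_v:v\in B)$.
\end{definition}

\section{Results on the conditional maximum}\label{sec:results}

Given $\bb t_n\in\NN^d$ and $\tau_n\in\R^d$, tile $\Zd$ by the boxes
\[
  J_z^n=\bigl(\tau_n+\bb t_n(z+[0,1)^d)\bigr)\cap\Zd,\qquad z\in\Zd.
\]
Let $D_n^-$ be the union of the boxes contained in $D_n$, and $D_n^+$ the union of those that meet $D_n$.

\begin{assumption}\label{ass:geometry}
There are a constant $c$ and an increasing sequence of boxes $D_n'$ with union $\Zd$ such that $D_n\subseteq D_n'$ and $\abs{D_n'}\le c\abs{D_n}$. The tilings satisfy $\bb t_n\to\infty$, $\bb t_n^*=o(\abs{D_n})$ and $\abs{D_n^+\setminus D_n^-}=o(\abs{D_n})$.
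\end{assumption}

With $P_n=\{z:J_z^n\subseteq D_n\}$, it follows that
\begin{equation}\label{eq:count}
  \abs{P_n}\,(\bb t_n-\bb r_n)^*\sim\abs{P_n}\,\bb t_n^*=\abs{D_n^-}\sim\abs{D_n}
  \qquad\text{whenever }\bb r_n=o(\bb t_n).
\end{equation}
Fix any translation invariant total order $\prec$ on $\Zd$, and put
\[
  A_v^{(m)}=\{w\in v+B^{(m)}:v\prec w\},\qquad
  A_v^{n}=\{w\in(v+\bb t_n[-1,1]^d)\cap\Zd:v\prec w\}.
\]

\begin{assumption}\label{ass:field}
The field $(Z_v)$ is stationary, and $\PP(Z_0<-u)/\PP(Z_0>u)\to(1-p)/p$ as $u\to\infty$, for some $p\in(0,1]$. For each $t\in\NN$ there is a field $(Z_v^t)$, with the law of $(Z_v,Z_v^t)$ not depending on $v$, such that the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{a:rv} $(Z_v^t)$ is a stationary, regularly varying field of index $\alpha>0$.
\item\label{a:mix} Its mixing coefficients satisfy $\alpha^t(\bb h_n^t)\abs{D_n}/\bb t_n^*\to0$ as $n\to\infty$, for some $\bb h_n^t\to\infty$ with $\bb h_n^t=o(\bb t_n)$.
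\item\label{a:ac} With $a_n^t$ chosen so that $\abs{D_n}\PP(Z_0^t>a_n^t)\to1$, we have for every $s>0$
\[
  \lim_{m\to\infty}\limsup_{n\to\infty}
  \PP\bigl(M_{\abs{Z^t}}(A_0^n\setminus A_0^{(m)})>sa_n^t\bigm|\abs{Z_0^t}>sa_n^t\bigr)=0.
\]
\item\label{a:tail} For both signs, $\PP(\pm Z_0^t>u)/\PP(\pm Z_0>u)\to C_t^\pm\in(0,\infty)$ as $u\to\infty$, and $C_t^\pm\to1$ as $t\to\infty$.
\item\label{a:joint} For both signs, $\liminf_{t\to\infty}\liminf_{u\to\infty}\PP(\pm Z_0^t>u\mid\pm Z_0>u)=1$.
\end{enumerate}
\end{assumption}

\begin{remark}
These are the hypotheses of \cite{SR}, with three conventions made explicit.
\begin{enumerate}[label=(\alph*)]
\item The definition of separation printed in \cite{SR} can be read as requiring a gap in every coordinate at once. The proof of \cite[Lemma~C.4]{SR}, however, applies it to blocks lying side by side, and Section~\ref{sec:example} shows that the theorem is false under the all-coordinates reading. We assume mixing only across a slab, which is no more than that proof uses.
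\item That the law of $(Z_v,Z_v^t)$ does not depend on $v$ is used tacitly in \cite[Lemma~5.2]{SR}. It cannot be dropped: otherwise one could take $(Z_v^t)=(\xi_v)$ i.i.d.\ and $Z_v=\xi_0$ for all $v$.
\item If $Z_0$ is bounded below, the left-tail ratios are undefined. The left-tail parts of \ref{a:tail} and \ref{a:joint} then mean that each $Z_0^t$ is bounded below too, and we put $C_t^-=1$.
\end{enumerate}
\end{remark}

Let $\Theta^{t,m}$ be the spectral field of $(Z_v^t)_{v\in B^{(m)}}$. For $y\in S$, define
\begin{equation}\label{eq:g}
  g^{t,m}(y)=
  \frac{\EE\Bigl((y_0\Theta_0^{t,m})_+^\alpha-\bigl(\max_{v\in A_0^{(m)}}y_v\Theta_v^{t,m}\bigr)_+^\alpha\Bigr)_+}
       {\EE(\Theta_0^{t,m})_+^\alpha},
  \qquad g^{t,K,m}(y)=g^{t,m}(y^K).
\end{equation}
The denominator is positive by Lemma~\ref{lem:local}. The following is \cite[Theorem~3.1]{SR}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:geometry} and~\ref{ass:field} hold, and let $\abs{D_n}\PP(Z_0>a_n)\to1$. Let $(Y_v)$ be stationary and independent of $(Z_v)$, with $\EE\abs{Y_0}^\gamma<\infty$ for some $\gamma>\alpha$. Put $\eta^{t,K,m}=\EY[g^{t,K,m}\mid\Inv]$. Then, for almost every realization $y$ of $(Y_v)$, the iterated limit
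\begin{equation}\label{eq:eta}
  \eta(y)=\lim_{t\to\infty}\lim_{K\to\infty}\lim_{m\to\infty}\eta^{t,K,m}(y)
\end{equation}
exists in $[0,\infty)$, and \eqref{eq:intro} holds for all $x>0$.
\end{theorem}

We deduce it from a statement about a single deterministic field of weights.

\begin{theorem}\label{thm:det}
Let Assumptions~\ref{ass:geometry} and~\ref{ass:field} hold, and let $\abs{D_n}\PP(Z_0>a_n)\to1$. Suppose that $y\in S$ satisfies
\begin{gather}
  \limsup_{n\to\infty}\frac1{\abs{D_n}}\sum_{v\in D_n}\abs{y_v}^\gamma<\infty
  \quad\text{for some }\gamma>\alpha,\label{eq:moment}\\
  \eta^{t,K,m}(y):=\lim_{n\to\infty}\av{g^{t,K,m}}_{D_n}(y)
  \quad\text{exists for all }t,K,m\in\NN.\label{eq:averages}
\end{gather}
Then the limit \eqref{eq:eta} exists in $[0,\infty)$, and $\PP(M_{yZ}(D_n)\le a_nx)\to\exp(-x^{-\alpha}\eta(y))$ for all $x>0$.
\end{theorem}

The next formula is obtained in \cite[Corollary~3.4]{SR} under the additional hypothesis that each $(Z_v^t)$ has a finite range of dependence.

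\begin{corollary}\label{cor:noK}
In the setting of Theorem~\ref{thm:main}, almost surely
\[
  \eta=\lim_{t\to\infty}\lim_{m\to\infty}\EY[g^{t,m}\mid\Inv].
\]
\end{corollary}

\section{Proof of the results in Section~\ref{sec:results}}\label{sec:proofs}

Assumptions~\ref{ass:geometry} and~\ref{ass:field} are in force in this section. Fix $x>0$, and put $u_n=a_nx$ and $G(u)=\PP(\abs{Z_0}>u)$. Tail balance and \ref{a:tail} give, as $u\to\infty$,
\begin{equation}\label{eq:tails}
  \frac{\PP(Z_0>u)}{G(u)}\to p,\qquad
  \frac{\PP(Z_0^t>u)}{G(u)}\to pC_t^+,\qquad
  \frac{\PP(\abs{Z_0^t}>u)}{G(u)}\to pC_t^++(1-p)C_t^-.
\end{equation}
We begin by identifying $g^{t,m}$ as a uniform limit of local probabilities.

\begin{lemma}\label{lem:local}
The function $G$ is regularly varying with index $-\alpha$. For all $t,K,m\in\NN$ we have $\EE(\Theta_0^{t,m})_+^\alpha>0$ and, as $u\to\infty$,
\begin{equation}\label{eq:local}
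  \frac{\PP\bigl(M_{yZ^t}(A_0^{(m)})\le u<y_0Z_0^t\bigr)}{\PP(Z_0^t>u)}\to g^{t,m}(y)
  \qquad\text{uniformly in }y\in S_K.
\end{equation}
Moreover, $0\le g^{t,m}(y)\le C\abs{y_0}^\alpha$ on $S$, with $C$ independent of $t$ and $m$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta^{t,m}$ and $N=M_{\abs{Z^t}}(B^{(m)})$. We claim that, for non-empty $A\subseteq B^{(m)}$,
\begin{equation}\label{eq:phi}
  \frac{\PP(M_{yZ^t}(A)>u)}{\PP(N>u)}\to\varphi_A(y):=\EE\bigl(M_{y\Theta}(A)\bigr)_+^\alpha
\end{equation}
uniformly in $y\in[-K,K]^A$. This cube is compact and $\varphi_A$ is continuous. It therefore suffices to show that the ratio tends to $\varphi_A(y)$ along any levels $s_k\to\infty$ and any weights $y^{(k)}\to y$ in the cube. The event in the numerator implies $N>s_k/K$. Conditionally on $N>s_k/K$, the variable $KM_{y^{(k)}Z^t}(A)/s_k$ converges in law to $\rho M_{y\Theta}(A)$ by \eqref{eq:rv}, and this limit has no atom at $K$. Hence the ratio tends to $K^\alpha\PP(\rho M_{y\Theta}(A)>K)$, which equals $\varphi_A(y)$ because $M_{y\Theta}(A)\le K$.

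The case $A=\{0\}$, $y_0=1$ reads
\begin{equation}\label{eq:norm}
  \PP(Z_0^t>u)/\PP(N>u)\to\EE(\Theta_0)_+^\alpha.
\end{equation}
This limit is positive by \eqref{eq:tails}, since $\PP(N>u)\le\abs{B^{(m)}}\,\PP(\abs{Z_0^t}>u)$. So $G$ inherits regular variation from the tail of $N$. To obtain \eqref{eq:local}, subtract \eqref{eq:phi} for $A_0^{(m)}$ from \eqref{eq:phi} for $A_0^{(m)}\cup\{0\}$, use $\max\{a,b\}-b=(a-b)_+$, and divide by \eqref{eq:norm}.

Finally, \eqref{eq:local} involves finitely many weights, so it holds pointwise on $S$. Its numerator is at most $\PP(\abs{y_0Z_0^t}>u)$. By \eqref{eq:tails} the last assertion thus holds with $C=\sup_t\bigl(1+(1-p)C_t^-/(pC_t^+)\bigr)$, which is finite by \ref{a:tail}.
\end{proof}

The next lemma contains the whole block argument.

\begin{lemma}\label{lem:blocks}
For all $t,K\in\NN$,
\[
  \lim_{m\to\infty}\limsup_{n\to\infty}\sup_{y\in S_K}
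  \Bigl|\PP\bigl(M_{yZ^t}(D_n)\le u_n\bigr)
  -\exp\bigl(-C_t^+x^{-\alpha}\av{g^{t,m}}_{D_n}(y)\bigr)\Bigr|=0.
\]
\end{lemma}

\begin{proof}
Fix $m$ and write $M=M_{yZ^t}$. Below, $n$ is large and every $o(1)$ is uniform in $y\in S_K$. Since $G$ is regularly varying and $G(a_n)/G(a_n^t)\to C_t^+$, the ratio $a_n/a_n^t$ stays away from zero. Choose $s>0$ with $u_n/K\ge sa_n^t$ for all large $n$. Then
\begin{equation}\label{eq:dom}
  \{y_vZ_v^t>u_n\}\subseteq\{\abs{Z_v^t}>sa_n^t\},
  \qquad \pi_n:=\PP(\abs{Z_0^t}>sa_n^t)=O(1/\abs{D_n}).
\end{equation}

For $z\in P_n$, let $H_z$ be the box $J_z^n$ with its last $\lceil h^t_{n,\ell}\rceil$ layers removed in each direction $\ell$. Put $H=\bigcup_{z}H_z$ and $q_z=\PP(M(H_z)>u_n)\le\bb t_n^*\pi_n$. Call a site $v$ \emph{inner} if $v+B^{(m)}\subseteq H_z$ for some $z$. By \eqref{eq:count}, all but $o(\abs{D_n})$ sites of $D_n$ are inner. We have
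\begin{align}
  \bigl|\PP(M(D_n)\le u_n)-\PP(M(H)\le u_n)\bigr|
    &\le\abs{D_n\setminus H}\,\pi_n=o(1),\label{eq:b1}\\
  \Bigl|\PP(M(H)\le u_n)-\prod_z(1-q_z)\Bigr|
    &\le\abs{P_n}\,\alpha^t(\bb h_n^t)=o(1),\label{eq:b2}\\
  \Bigl|\prod_z(1-q_z)-\exp\Bigl(-\sum_zq_z\Bigr)\Bigr|
    &\le\sum_zq_z^2\le\abs{D_n}\,\bb t_n^*\pi_n^2=o(1).\label{eq:b3}
\end{align}
Here \eqref{eq:b1} is a union bound, and \eqref{eq:b3} follows from $\abs{1-q-e^{-q}}\le q^2$. For \eqref{eq:b2}, note that a coordinate hyperplane splits any family of $k\ge2$ blocks $H_z$ into two non-empty families whose unions are $\bb h_n^t$-separated. By induction, factorizing over $k$ blocks costs at most $(k-1)\alpha^t(\bb h_n^t)$, and \ref{a:mix} applies.

It remains to evaluate $\sum_zq_z$. Decomposing by the last exceedance in $H_z$ gives
\[
  q_z=\sum_{v\in H_z}\PP\bigl(M(\{w\in H_z:v\prec w\})\le u_n<y_vZ_v^t\bigr).
\]
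If $v\in H_z$ is inner, then $A_v^{(m)}\subseteq\{w\in H_z:v\prec w\}\subseteq A_v^n$. By \eqref{eq:dom} and stationarity, replacing the middle set by $A_v^{(m)}$ changes the term of $v$ by at most
\[
  \delta_{n,m}=\PP\bigl(\abs{Z_0^t}>sa_n^t,\ M_{\abs{Z^t}}(A_0^n\setminus A_0^{(m)})>sa_n^t\bigr).
\]
Each of the remaining $o(\abs{D_n})$ sites of $D_n$ contributes at most $\pi_n$ to either sum below. Therefore
\[
  \Bigl|\sum_zq_z-\sum_{v\in D_n}\PP\bigl(M(A_v^{(m)})\le u_n<y_vZ_v^t\bigr)\Bigr|
  \le\abs{D_n}\,\delta_{n,m}+o(1).
\]
Apply \eqref{eq:local} to the weights $T_vy\in S_K$. Since $\abs{D_n}\PP(Z_0^t>u_n)\to C_t^+x^{-\alpha}$, the sum over $D_n$ equals $C_t^+x^{-\alpha}\av{g^{t,m}}_{D_n}(y)+o(1)$. As $q\mapsto e^{-q}$ is $1$-Lipschitz on $[0,\infty)$, the supremum in the lemma is at most $\abs{D_n}\delta_{n,m}+o(1)$. By \ref{a:ac} and \eqref{eq:dom}, $\lim_m\limsup_n\abs{D_n}\delta_{n,m}=0$.
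\end{proof}

We now compare $yZ$ directly with $y^KZ^t$.

\begin{lemma}\label{lem:compare}
If $y$ satisfies \eqref{eq:moment}, then
\[
  \lim_{t\to\infty}\limsup_{K\to\infty}\limsup_{n\to\infty}
  \bigl|\PP(M_{yZ}(D_n)\le u_n)-\PP(M_{y^KZ^t}(D_n)\le u_n)\bigr|=0.
\]
\end{lemma}

\begin{proof}
From $\PP(E\triangle F)=\PP(E)+\PP(F)-2\PP(E\cap F)$, \ref{a:tail} and \ref{a:joint} we get
\[
  \varepsilon_t:=\max_{\pm}\limsup_{u\to\infty}
  \frac{\PP(\{\pm Z_0>u\}\triangle\{\pm Z_0^t>u\})}{G(u)}\to0
  \qquad\text{as }t\to\infty.
\]
Fix $\beta\in(\alpha,\gamma)$. Potter's bound \cite[Theorem~1.5.6]{BGT} provides $u_*>0$ such that $G(u')\le2(u/u')^\beta G(u)$ for $u\ge u'\ge u_*$. Since $G$ is non-increasing and at most $1$, it follows with $C'=2/G(u_*)$ that
\[
  G(u/s)\le C'\max\{1,s\}^\beta\,G(u)\qquad\text{for all }s>0,\ u\ge u_*.
\]

The difference in the lemma is at most $\sum_{v\in D_n}e_v$, where
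\[
  e_v=\PP\bigl(\{y_vZ_v>u_n\}\triangle\{y_v^KZ_v^t>u_n\}\bigr).
\]
If $y_v=0$, then $e_v=0$. If $\abs{y_v}>K$, then
\[
  e_v\le G(u_n/\abs{y_v})\le C'K^{\beta-\gamma}\abs{y_v}^\gamma\,G(u_n).
\]
If $0<\abs{y_v}\le K$, then $u_n/\abs{y_v}\ge u_n/K\to\infty$, so that uniformly in such $v$
\[
  e_v\le(\varepsilon_t+o(1))\,G(u_n/\abs{y_v})
  \le C'(\varepsilon_t+o(1))(1+\abs{y_v}^\gamma)\,G(u_n).
\]
Now $\abs{D_n}G(u_n)\to x^{-\alpha}/p$. By \eqref{eq:moment}, $\limsup_n\sum_{v\in D_n}e_v$ is thus at most $K^{\beta-\gamma}+\varepsilon_t$ times a constant that does not depend on $t$ or $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We use twice the following fact about real sequences:
\begin{equation}\label{eq:cauchy}
  \text{if }\lim_{j}\limsup_{n}\abs{b_n-c_j}=0,
  \text{ then $(b_n)$ and $(c_j)$ converge to a common limit.}
\end{equation}
Indeed, $(c_j)$ is Cauchy by the triangle inequality, and $(b_n)$ then tends to its limit.

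Put $F_n=\PP(M_{yZ}(D_n)\le u_n)$ and $F_n^{t,K}=\PP(M_{y^KZ^t}(D_n)\le u_n)$. Lemma~\ref{lem:blocks} for the weights $y^K$, together with \eqref{eq:averages} and \eqref{eq:cauchy}, shows that
\[
  \lim_{n\to\infty}F_n^{t,K}=\lim_{m\to\infty}\exp\bigl(-C_t^+x^{-\alpha}\eta^{t,K,m}(y)\bigr),
\]
where both limits exist. Since $F_n^{t,K}$ is non-increasing in $K$, the limit $F^t=\lim_K\lim_nF_n^{t,K}$ exists. Lemma~\ref{lem:compare} gives $\lim_t\limsup_n\abs{F_n-F^t}=0$, so by \eqref{eq:cauchy}
\[
  \lim_{n\to\infty}F_n=\lim_{t\to\infty}\lim_{K\to\infty}\lim_{m\to\infty}
  \exp\bigl(-C_t^+x^{-\alpha}\eta^{t,K,m}(y)\bigr),
\]
and all these limits exist. By \eqref{eq:moment} and the last assertion of Lemma~\ref{lem:local}, the numbers $\eta^{t,K,m}(y)\ge0$ are bounded uniformly in $t,K,m$. We may therefore take logarithms, and the theorem follows from $C_t^+\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
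By independence, the conditional probability in \eqref{eq:intro} is $\PP(M_{yZ}(D_n)\le a_nx)$. Apply Lemma~\ref{lem:ergodic} to the function $y\mapsto\abs{y_0}^\gamma$ and to the countably many bounded functions $g^{t,K,m}$. Outside a null set that does not depend on $x$, the realization $y$ then satisfies \eqref{eq:moment} and \eqref{eq:averages}, with the limits $\EY[g^{t,K,m}\mid\Inv](y)$. Theorem~\ref{thm:det} applies to every such $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noK}]
For $K<\abs{y_0}$ we have $g^{t,K,m}(y)=0$. For $K\ge\abs{y_0}$, \eqref{eq:local} shows that $g^{t,K,m}(y)$ is non-increasing in both $K$ and $m$, so the two limits commute:
\[
  \lim_K\lim_mg^{t,K,m}(y)=\lim_m\lim_Kg^{t,K,m}(y)=\lim_mg^{t,m}(y).
\]
All these functions are bounded by the integrable function $C\abs{y_0}^\alpha$. Conditional dominated convergence and \eqref{eq:eta} give the result.
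\end{proof}

\section{Example: Independent rows}\label{sec:example}

This section is not needed for the proofs. It shows that Theorem~\ref{thm:main} fails if mixing is required only between sets that are far apart in all coordinates at once.

Let $d=2$, $Y_v=1$, $D_n=[-n,n]^2\cap\ZZ^2$ and $t_{n,1}=t_{n,2}=\lceil n^{1/4}\rceil$. Let $(\xi_w)$ be i.i.d.\ with $\PP(\xi_w>u)=1/u$ for $u\ge1$. Place a copy of $\xi_w$ at the site $w'=w+(\lceil\xi_w^{1/4}\rceil,0)$, and put
\[
  Z_v^t=Z_v=\max\bigl\{\xi_w:v\in\{w,w'\}\bigr\}.
\]
Each site receives one copy on average, so this stationary field is finite. Its rows are independent. Sets that are separated in both coordinates share no row, so the weakened mixing condition holds trivially. Tail balance (with $p=1$), \ref{a:tail} and \ref{a:joint} are also trivial.

The event $\{Z_0>u\}$ is a union over $w$ of independent events whose probabilities sum to $2/u$. Hence $\PP(Z_0>u)\sim2/u$, and we may take $a_n=2\abs{D_n}$. A value above $u$ is copied over a distance greater than $u^{1/4}$, so two exceedances within that distance come from different $\xi_w$. Thus
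\[
  \PP(Z_0>u,\ Z_v>u)\le4/u^2\qquad\text{for }0<\norm v\le u^{1/4}.
\]
Consequently $(Z_v)$ is regularly varying with index $1$, and its spectral fields are uniformly distributed on the coordinate vectors. As $a_n^{1/4}$ has order $n^{1/2}$, the conditional probability in \ref{a:ac} is $O(\bb t_n^*/a_n)\to0$. Formulas \eqref{eq:g} and \eqref{eq:eta} give $\eta=1$, so \eqref{eq:intro} predicts the limit $e^{-1/x}$.

On the other hand, the expected number of values above $a_nx$ that are copied into $D_n$ from outside is at most
\[
  (2n+1)\,\EE\bigl[\lceil\xi_0^{1/4}\rceil1_{\{\xi_0>a_nx\}}\bigr]=O(n^{-1/2}).
\]
Therefore $\PP(M_Z(D_n)\le a_nx)=\PP(M_\xi(D_n)\le a_nx)+o(1)\to e^{-1/(2x)}$.

\appendix
\section{Ergodic averages}\label{app:ergodic}

We use the pointwise ergodic theorem in the following form. If $(Y_v)$ is stationary, $(D_n')$ is an increasing sequence of boxes with union $\Zd$, and $f:S\to\R$ is integrable under the law of $(Y_v)$, then
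\begin{equation}\label{eq:boxes}
  \av{f}_{D_n'}\to\EY[f\mid\Inv]\qquad\text{almost surely.}
\end{equation}
This is a case of Tempelman's theorem; see \cite[Chapter~6]{Kre}. It is also contained in \cite[Theorem~1.2]{Lin}, since such boxes form a tempered F{\o}lner sequence. A standard smoothing argument carries it over to $D_n$.

\begin{lemma}\label{lem:ergodic}
Let $(Y_v)$ be stationary, and let Assumption~\ref{ass:geometry} hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $f\ge0$ is integrable, then $\limsup_n\av{f}_{D_n}\le c\,\EY[f\mid\Inv]$ almost surely.
\item If $f$ is bounded and measurable, then $\av{f}_{D_n}\to\EY[f\mid\Inv]$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\av{f}_{D_n}\le c\av{f}_{D_n'}$ and \eqref{eq:boxes}.

For (b), put $\bar f=\EY[f\mid\Inv]$ and $f_k=\av{f}_{D_k'}$. For fixed $w\in\Zd$, \eqref{eq:count} shows that $v+w\in D_n$ for all but $o(\abs{D_n})$ sites $v\in D_n$. Since $f$ is bounded, $\av{f\circ T_w}_{D_n}-\av{f}_{D_n}\to0$. Averaging over $w\in D_k'$ gives $\av{f_k}_{D_n}-\av{f}_{D_n}\to0$ for each $k$. As $\bar f$ is shift-invariant, (a) yields
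\[
  \limsup_{n\to\infty}\abs{\av{f}_{D_n}-\bar f}
  \le\limsup_{n\to\infty}\av{\abs{f_k-\bar f}}_{D_n}
  \le c\,\EY\bigl[\abs{f_k-\bar f}\bigm|\Inv\bigr]
\]
almost surely. The right-hand side tends to zero as $k\to\infty$, by \eqref{eq:boxes} and conditional dominated convergence.
\end{proof}

\end{document}
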